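\documentclass[aps,prc,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\hy}[2]{{}^{#1}_{\Lambda}\mathrm{#2}}
\newcommand{\nuc}[2]{{}^{#1}\mathrm{#2}}
\newcommand{\scap}{\sigma_{\rm cap}}

\begin{document}

\title{Source-independent results for hypernucleus production in heavy ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cross sections for hypernuclei from a projectile like fragment (PLF) are usually obtained by feeding a calculated source into a statistical break-up model. They can change by an order of magnitude with the assumed excitation energy. We show that for any distribution of source size, charge, energy and volume, with exact conservation laws, the inclusive break-up cross sections are a positive superposition of two-body phase spaces. Every such superposition can be approached, so this determines all source-independent constraints in the canonical thermodynamic model (CTM) and in the Fermi break-up model. For a $^6$Li beam the constraints reduce to one explicit inequality. Break-up puts at most 45.8\% of the captured hyperons into $\hy{3}{H}$, and the HypHI data require a capture cross section of at least $10.5\pm3.1~\mu$b. The $\hy{3}{H}$ cross section is also expressed through $\Lambda$--nucleus coincidence spectra with no free parameter. Finally, more than 95\% of the large $\hy{7}{Li}$ and $\hy{9}{Be}$ cross sections predicted earlier for C + C at $T=5$ MeV is shown to come from events in which the source does not break up.
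\end{abstract}

\maketitle

\section{Introduction}

The use of relativistic ion beams to make hypernuclei goes back to Kerman and Weiss \cite{Kerman}. Early estimates attached a hyperon to a ready-made fragment by coalescence \cite{Wakai}. In later work the hyperon is captured by the excited projectile like fragment (PLF), which then breaks up statistically \cite{BP,DG}. Topor Pop and Das Gupta \cite{TPD} combined an event generator with the canonical thermodynamic model (CTM) and integrated over impact parameter. Their main prediction was a large cross section for $\hy{9}{Be}$. More recent calculations couple a cascade to the Fermi break-up model (FBM), which also conserves energy \cite{Lorente,BGP,Sun}.

The HypHI experiment has measured $\hy{3}{H}$ and $\hy{4}{H}$ cross sections for $^6$Li + $^{12}$C at $2A$ GeV \cite{HypHI}, and WASA-FRS has returned to the same reaction \cite{WASA}. The comparison with theory is limited by the poorly known source. Sun {\it et al.}~\cite{Sun} tried three excitation energy distributions for this reaction and obtained $\hy{4}{H}$ cross sections between 0.02 and 0.43 $\mu$b. The only limit they had for all distributions was that a hypernucleus cannot outnumber its possible parents. The double ratio method \cite{Albergo,DR} removes some properties of the source, but it is derived for a single grand canonical source and needs the temperature.

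Here we determine what the statistical models predict when nothing is assumed about the source. Let $i$ label a level of a nucleus or hypernucleus, with mass $m_i$, degeneracy $g_i$ and energy $e_i$. Let $q_i=(N,Z,H)$ count its neutrons, protons and hyperons. Our main result is that the inclusive break-up cross section is exactly
\begin{equation}
\sigma_i=\sum_q\int dE\,F_q(E)\,\rho_i(q,E),\qquad F_q\ge0,
\label{main}
\end{equation}
where
\begin{align}
\rho_i(q,E)&=\sum_{j:\,q_i+q_j=q}G_{ij}\,(E-e_i-e_j)_+^{1/2},\nonumber\\
G_{ij}&=g_ig_j(m_im_j)^{3/2}
\label{rho}
\end{align}
is a two-body phase space and $(x)_+=\max(x,0)$. The weights $F_q$ are common to all species, and positivity is the only restriction on them. Equation (\ref{main}) holds however many fragments the events contain. It includes the calculation of Ref.~\cite{TPD} and the cascade plus FBM calculations as special cases.

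The derivation uses an old idea: in equilibrium, part of a system is distributed statistically once the rest is fixed, as in Bohr's independence hypothesis \cite{Bohr}. Fragment correlations in the canonical model are also well studied \cite{Das,Isobar}. To our knowledge Eq.~(\ref{main}), its converse and the resulting limits are new.

Two assumptions are made:
(i) fragments are nonrelativistic and obey Boltzmann counting;
(ii) final states with the same baryon content, momentum, energy and multiplicity are equally probable.
Both hold in the CTM and the FBM. Collective flow, angular momentum conservation and evaporation with inverse cross sections are not covered. All numbers below are evaluated from closed formulas, without simulation.

Section II defines the class of models. Equation (\ref{main}) and its converse are derived in Sec.~III. Section IV applies them to $^6$Li and $^{12}$C beams, and Sec.~V contains the conclusions.

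\section{Outline of the statistical break-up models}

As in Ref.~\cite{TPD}, a fragment has mass $m_i=(N+Z)m_N+Hm_\Lambda$, with $m_N=938$ MeV and $m_\Lambda=1116$ MeV. We write $\lambda=m_\Lambda/m_N=1.190$. The energy $e_i$ is the excitation energy minus the total binding energy. Nucleons and the free $\Lambda$ count as fragments.

In the Wigner-Seitz approximation \cite{Bondorf} the Coulomb energy of a configuration is a constant for each source plus one-body terms. These lower $e_i$ by
\begin{equation}
0.72\,\xi\,Z^2/a^{1/3}~{\rm MeV},\qquad 0\le\xi\le1,
\label{ws}
\end{equation}
where $a$ is the baryon number of the fragment and $\xi^3$ is the freeze-out density in units of normal density. We absorb this shift in $e_i$. If $\xi$ varies between sources, each value is treated separately.

Consider events with $M\ge2$ fragments of species $i_1,\dots,i_M$ and momenta $\bm p_1,\dots,\bm p_M$. Assumption (ii) says that their cross section is
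\begin{equation}
d\sigma_M=\frac{1}{M!}\,\Phi_M(q_s,\bm P_s,{\cal E})\prod_{k=1}^M g_{i_k}\,d^3p_k ,
\label{law}
\end{equation}
where $q_s=\sum q_{i_k}$, $\bm P_s=\sum\bm p_k$ and ${\cal E}=\sum(e_{i_k}+p_k^2/2m_{i_k})$. The factor $\Phi_M$ is non-negative and otherwise arbitrary. It may contain delta functions.

For one source with free volume $V$, the CTM has
\begin{equation}
\Phi_M\propto\left[\frac{V}{(2\pi\hbar)^3}\right]^{M}e^{-{\cal E}/T}.
\label{ctm}
\end{equation}
Integration over momenta then gives the usual weight $\prod_i\omega_i^{n_i}/n_i!$, where $\omega_i$ is the one-fragment partition function and $n_i$ the multiplicity. The FBM \cite{Fermi,Lorente} has
\begin{equation}
\Phi_M\propto\left[\frac{V}{(2\pi\hbar)^3}\right]^{M-1}
\delta^3(\bm P_s-\bm P_0)\,\delta({\cal E}-{\cal E}_0).
\label{fbm}
\end{equation}

A sum of expressions of the form (\ref{law}) is again of that form. The integral over impact parameter, the capture probability and all fluctuations of the source are therefore contained in $\Phi_M$. So is any dependence of $V$ on $M$.

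An event with $M=1$ will be called intact: the whole PLF and its hyperon form one bound hypernucleus. Such events are not included in $\sigma_i$. For sources with one hyperon we call the fragment containing it the carrier. The cross sections of the stable carriers, the re-emitted free $\Lambda$ included, add up to at most the capture cross section $\scap$. In the model of Ref.~\cite{TPD}, $\scap=\int2\pi b\,db\,\langle n_\Lambda(b)\rangle$, where $\langle n_\Lambda(b)\rangle$ is the mean number of captured hyperons at impact parameter $b$.

\section{Reduction of hypernucleus formation in the PLF to binary decays}

Let $S_{ij}(\varepsilon)\,d\varepsilon$ be the cross section for ordered pairs of distinct fragments of species $i$ and $j$ with relative kinetic energy $\varepsilon$. Each pair is counted with weight $1/(M-1)$. A fragment has exactly $M-1$ partners, so
\begin{equation}
\sigma_i=\sum_j\hat\sigma_{ij},\qquad
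\hat\sigma_{ij}=\int_0^\infty S_{ij}(\varepsilon)\,d\varepsilon .
\label{sum}
\end{equation}
This weight is what connects pair spectra to inclusive cross sections. It is unchanged when the two members of a pair exchange baryons.

To calculate $S_{ij}$ we use the symmetry of Eq.~(\ref{law}) and take the pair to be fragments 1 and 2. The number of ordered pairs, their weight and the factor $1/M!$ combine to give $1/(M-1)!$. Put $q=q_i+q_j$. The mass $m_q=m_i+m_j$ depends only on $q$. With $\bm P=\bm p_1+\bm p_2$, and after integration over the direction of the relative momentum,
\begin{equation}
d^3p_1\,d^3p_2=4\pi\sqrt2\left(\frac{m_im_j}{m_q}\right)^{3/2}
\sqrt\varepsilon\,d\varepsilon\,d^3P .
\end{equation}
The pair contributes $E+P^2/2m_q$ to ${\cal E}$, where $E=\varepsilon+e_i+e_j$. It thus enters $\Phi_M$ only through $q$, $\bm P$ and $E$. Hence
\begin{equation}
S_{ij}(\varepsilon)=G_{ij}\sqrt\varepsilon\;F_{q_i+q_j}(\varepsilon+e_i+e_j),
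\label{pair}
\end{equation}
with
\begin{multline}
F_q(E)=\frac{4\pi\sqrt2}{m_q^{3/2}}\sum_{M\ge2}\frac{1}{(M-1)!}
\sum_{i_3,\dots,i_M}\int d^3P\prod_{k=3}^M g_{i_k}d^3p_k\\
\times\Phi_M\Big(q+q',\,\bm P+\bm P',\,E+\frac{P^2}{2m_q}+{\cal E}'\Big).
\label{F}
\end{multline}
The primed quantities are the totals for fragments $3,\dots,M$. This expression is non-negative and does not depend on how $q$ is divided between $i$ and $j$. Inserting Eq.~(\ref{pair}) in Eq.~(\ref{sum}) proves Eq.~(\ref{main}).

The quantum numbers of a pair cannot exceed those of its source. If the sources are restricted by upper limits on $N$, $Z$, $N+Z$ or $H$, the same limits therefore apply to $q$.

The converse also holds. Given non-negative $F_q$, take $\Phi_M=0$ for $M\ge3$ and $\Phi_2\propto\delta^3(\bm P_s)F_{q_s}({\cal E})$, with the constant fixed by Eq.~(\ref{F}). This ensemble consists of binary decays and reproduces the given $F_q$. Within the FBM, a source with quantum numbers $q$ and energy $E$ gives yields proportional to $\rho_i(q,E)$ whenever $E$ is below its first many-body threshold. At higher $E$ it does so in the limit $V\to0$ at fixed level energies, because an $M$-body channel carries the factor $V^{M-1}$.

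The attainable sets of cross sections thus form the convex cone generated by the vectors $\rho_i(q,E)$. In particular, an inequality $\sum_ic_i\sigma_i\ge0$ holds for all sources if and only if
\begin{equation}
\sum_ic_i\,\rho_i(q,E)\ge0\quad\mbox{for all allowed $q$ and $E$.}
\label{crit}
\end{equation}
For any finite set of species, a closed convex cone is the intersection of the half-spaces that contain it. Apart from boundary points, there is therefore no other constraint, linear or nonlinear. No many-body partition function has to be calculated to test Eq.~(\ref{crit}).

Equation (\ref{main}) also survives secondary decay. An unstable fragment that later breaks up according to Eq.~(\ref{law}), with the same list of levels, is one more source. The final cross section of a particle-stable level is the sum of its direct production in all generations. It obeys Eq.~(\ref{main}) with the $F_q$ of the generations added. A $\gamma$ decay only moves yield between levels of one isotope.

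Equation (\ref{pair}) shows that the weights are observable, since one channel determines $F_q$ above its threshold. Take a hypernucleus $h$. For each possible partner $x$, choose a nucleus $y$ with $q_\Lambda+q_y=q_h+q_x$, and let $\Delta_x=e_h+e_x-e_\Lambda-e_y$. Eliminating $F_q$ between the two channels gives
\begin{equation}
\sigma_h=\sum_x\frac{G_{hx}}{G_{\Lambda y}}\int_{\Delta_x}^\infty d\varepsilon\,
\sqrt{1-\frac{\Delta_x}{\varepsilon}}\;S_{\Lambda y}(\varepsilon),
\label{coinc}
\end{equation}
provided every $\Delta_x\ge0$. If some $\Delta_x$ are negative, their integrals start at zero and the right side is a lower limit. The same is true if some partners are omitted.

More can be said when all sources are canonical with a common temperature. Equations (\ref{ctm}) and (\ref{F}) then give $F_q(E)\propto e^{-E/T}$, and so
\begin{equation}
\hat\sigma_{ij}=w_iw_jf_{q_i+q_j},\qquad w_i=m_i^{3/2}z_{\rm int}(i),
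\label{can}
\end{equation}
with $f_q\ge0$. Here $i$ may denote an isotope, and $z_{\rm int}=\sum g\,e^{-e/T}$ runs over its levels. Any $f_q\ge0$ can again be approached with $V\to0$.

For each partner $x$ of $h$, now choose another channel $k+y$ with the same $q$, using no channel twice. Define $R_x=w_hw_x/(w_kw_y)$. Then $\hat\sigma_{hx}=R_x\hat\sigma_{ky}$, and Eq.~(\ref{sum}) gives
\begin{equation}
\sigma_h\le\sum_k\Big(\max_{x\to k}R_x\Big)\,\sigma_k ,
\label{exch}
\end{equation}
where the maximum is over the partners assigned to $k$.

\section{Results and Discussions}

We begin with a $^6$Li beam. At least one of its nucleons takes part in the collision, so the PLF has $N,Z\le3$ and $N+Z\le5$. With one hyperon, the carriers that can emerge from a break-up are $\Lambda$, $\hy{3}{H}$, $\hy{4}{H}$, $\hy{4}{He}$ and $\hy{5}{He}$. We denote their cross sections by $\sigma_\Lambda$, $\sigma_3$, $\sigma_{\rm H}$, $\sigma_{\rm He}$ and $\sigma_5$. The hypertriton and $\hy{5}{He}$ have $g=2$. Each $A=4$ hypernucleus has a $0^+$ and a $1^+$ level, with total weight 4.

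The partner of a hypertriton has at most three nucleons, so it is one of $n$, $p$, $d$, $t$ and $\tau\equiv\nuc{3}{He}$. Table~\ref{tab1} lists the binary channels that compete with $\hy{3}{H}+x$. Their weights $G$, relative to that of $\hy{3}{H}+x$, take five values:
\begin{align}
\gamma_1&=\Big[\frac{3\lambda}{2+\lambda}\Big]^{3/2}=1.1837,\nonumber\\
\gamma_2&=\frac13\Big[\frac{2\lambda}{2+\lambda}\Big]^{3/2}=0.2148,\nonumber\\
\gamma_3&=\frac43\Big[\frac{3+\lambda}{2(2+\lambda)}\Big]^{3/2}=0.7096,\nonumber\\
\gamma_4&=3\Big[\frac{2(3+\lambda)}{3(2+\lambda)}\Big]^{3/2}=2.4583,\nonumber\\
\gamma_5&=\Big[\frac{4+\lambda}{3(2+\lambda)}\Big]^{3/2}=0.3994 .
\end{align}

\begin{table}
\caption{Channels competing with $\hy{3}{H}+x$. The threshold of the channel lies $\Delta$ below that of $\hy{3}{H}+x$. For $A=4$ hypernuclei $\Delta$ refers to the $1^+$ level, at 1.09 MeV in $\hy{4}{H}$ and 1.41 MeV in $\hy{4}{He}$ \cite{Yamamoto}. We use $B_\Lambda=0.13$, 2.04, 2.39 and 3.12 MeV for $\hy{3}{H}$, $\hy{4}{H}$, $\hy{4}{He}$ and $\hy{5}{He}$ \cite{Davis}. The last two rows involve resonances and are used only in Eq.~(\ref{coinc}).}
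\begin{ruledtabular}
\begin{tabular}{cccc}
$x$ & Channel & Relative weight & $\Delta$ (MeV)\\
\hline
$n$ & $\Lambda+t$ & $\gamma_1$ & 6.13\\
$p$ & $\Lambda+\tau$ & $\gamma_1$ & 5.36\\
$d$ & $\Lambda+\alpha$ & $\gamma_2$ & 23.72\\
$d$ & $\hy{4}{H}+p$ & $\gamma_3$ & 4.85\\
$d$ & $\hy{4}{He}+n$ & $\gamma_3$ & 4.12\\
$t$ & $\hy{4}{H}+d$ & $\gamma_4$ & 0.82\\
$t$ & $\hy{5}{He}+n$ & $\gamma_5$ & 20.58\\
$\tau$ & $\hy{4}{He}+d$ & $\gamma_4$ & 0.85\\
$\tau$ & $\hy{5}{He}+p$ & $\gamma_5$ & 21.34\\
\hline
$t$ & $\Lambda+\nuc{5}{He}$ & 0.980 & 16.57\\
$\tau$ & $\Lambda+\nuc{5}{Li}$ & 0.980 & 16.26
\end{tabular}
\end{ruledtabular}
\label{tab1}
\end{table}

The hypertriton channel has the highest threshold in every case. This stays true with the shift (\ref{ws}), and for any $B_\Lambda(\hy{3}{H})$ below 0.8 MeV, which covers the larger value reported from MAMI \cite{MAMI}. At every $E$, each competing phase space is therefore at least its relative weight times the hypertriton phase space. Equality is approached as $E\to\infty$.

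Let $u_x\ge0$ be the part of $\sigma_3$ that comes with partner $x$, so that $\sigma_3=\sum_xu_x$. Integration with $F_q\ge0$ gives
\begin{align}
\sigma_\Lambda&\ge\gamma_1(u_n+u_p)+\gamma_2u_d,\nonumber\\
\sigma_{\rm H}&\ge\gamma_3u_d+\gamma_4u_t,\nonumber\\
\sigma_{\rm He}&\ge\gamma_3u_d+\gamma_4u_\tau,\nonumber\\
\sigma_5&\ge\gamma_5(u_t+u_\tau).
\label{lp}
\end{align}
For fixed $u_d=u$, the largest $\sigma_3$ compatible with these inequalities is
\begin{equation}
{\cal B}(u)=u+\frac{\sigma_\Lambda-\gamma_2u}{\gamma_1}
+\min\Big\{\frac{\sigma_{\rm H}+\sigma_{\rm He}-2\gamma_3u}{\gamma_4},\frac{\sigma_5}{\gamma_5}\Big\}.
\end{equation}
The slope of ${\cal B}$ is at least $1-\gamma_2/\gamma_1-2\gamma_3/\gamma_4=0.241$. The maximum is thus at the largest allowed $u$, and
\begin{equation}
\sigma_3\le{\cal B}(U),\qquad
U=\min\Big\{\frac{\sigma_\Lambda}{\gamma_2},\frac{\sigma_{\rm H}}{\gamma_3},\frac{\sigma_{\rm He}}{\gamma_3}\Big\}.
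\label{li}
\end{equation}

For the bound fragments considered, Eq.~(\ref{li}) is the only constraint. Suppose five non-negative numbers satisfy it. Scale the optimal $u_x$ down until they add up to $\sigma_3$, and realize them by binary decays with $E\to\infty$. What is missing from the other four cross sections can be supplied by sources that yield a single carrier. These are $(N,Z)=(1,1)$, $(3,1)$, $(1,3)$ and $(3,2)$ just above their lowest thresholds. They decay only to $\Lambda+d$, $\hy{4}{H}+n$, $\hy{4}{He}+p$ and $\hy{5}{He}+n$, respectively. The five numbers can therefore be approached as closely as desired.

Adding heavier nuclear resonances or further carriers to the model only opens more competing channels, so Eqs.~(\ref{lp}) and (\ref{li}) remain valid.

Each $u_x$ in Eq.~(\ref{lp}) is accompanied by at least $\gamma_1u_x$ of other carriers. Adding the four inequalities gives
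\begin{equation}
\sigma_3\le\frac{\scap}{1+\gamma_1}=0.458\,\scap .
\label{458}
\end{equation}
The constant is optimal, since it is approached by the binary decay of the $(2,1)$ source. It replaces the factor 1 implicit in the parent limit of Ref.~\cite{Sun}, except for hypertritons that are formed intact.

Equation (\ref{458}) extends to projectiles of any size under one spectroscopic condition. Suppose each partner level $x$ with $a\ge4$ nucleons has its own particle-stable $\Lambda$ doublet ${}_\Lambda x$, of total weight $2g_x$, in which the hyperon is more bound than in $\hy{3}{H}$. The binding is understood to include the shift (\ref{ws}). The channel ${}_\Lambda x+d$ then has a lower threshold than $\hy{3}{H}+x$, and its relative weight is
\begin{equation}
3\Big[\frac{2(a+\lambda)}{(2+\lambda)a}\Big]^{3/2}>1.48>\gamma_1 .
\end{equation}
The argument leading to Eq.~(\ref{458}) then applies unchanged.

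Although equality needs $V\to0$, the limit is not far from what a physical volume allows. Take the $(2,1)$ source with $V=2A/\rho_0$, $A=4$, $\rho_0=0.15$ fm$^{-3}$ and $\xi=0$. With masses in units of $m_N$, Eq.~(\ref{fbm}) gives a channel with kinetic energy $K$ the weight
\begin{equation}
\frac{c^{M-1}K^{(3M-5)/2}}{\Gamma(3(M-1)/2)}\prod_i\frac{(g_im_i^{3/2})^{n_i}}{n_i!},
\end{equation}
where $c=V(m_N/2\pi\hbar^2)^{3/2}=0.01266$ MeV$^{-3/2}$. At 10 MeV above the $\hy{3}{H}+n$ threshold, the weights of $\hy{3}{H}\,n$, $\Lambda t$, $\Lambda dn$ and $\Lambda nnp$ are in the ratio $81.3:122.2:27.2:0.2$. The hypertriton fraction is 0.35.

We turn to the HypHI values, $\sigma_3=3.9\pm1.4~\mu$b and $\sigma_{\rm H}=3.1\pm1.0~\mu$b \cite{HypHI}. Multiply the second line of Eq.~(\ref{lp}) by 0.3, and add it to the other three lines and to $\sigma_3=\sum u_x$. The coefficients of $u_n$, $u_p$, $u_d$, $u_t$ and $u_\tau$ are 2.184, 2.184, 2.137, 2.137 and 3.858. Hence
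\begin{equation}
\scap\ge2.136\,\sigma_3+0.70\,\sigma_{\rm H}.
\label{cap}
\end{equation}
If the observed hypernuclei come from statistical break-up, then $\scap\ge10.5\pm3.1~\mu$b, with the errors treated as independent. For the central values this cannot be improved: $u_d=3.71~\mu$b and $u_t=0.19~\mu$b reproduce both cross sections with $\scap=10.5~\mu$b. A transport model with a smaller capture cross section cannot be reconciled with these values by changing the excitation energies or the break-up volume.

Since all $\Delta$ in Table~\ref{tab1} are positive, Eq.~(\ref{coinc}) is an equality for the hypertriton in a one-step break-up. We take $y=t$, $\tau$, $\alpha$, $\nuc{5}{He}$ and $\nuc{5}{Li}$, the last two being included as in Ref.~\cite{TPD}. The prefactors are 0.845, 0.845, 4.656, 1.020 and 1.020. This predicts $\sigma_3$ from events that contain no hypernucleus, without a temperature, a volume or a capture probability.

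The spectra in this formula refer to freeze-out, before Coulomb acceleration. Dropping the weight $1/(M-1)$, or admitting hyperons that were never captured, only increases the right side and turns the formula into an upper limit. A different connection, between the hypertriton yield and the low-momentum $d\Lambda$ correlation, has been proposed from contact theory \cite{Wang}.

We next consider the double ratio of Ref.~\cite{DR}, for example
\begin{equation}
D=\frac{\sigma(\hy{4}{H})\,\sigma(d)}{\sigma(\hy{3}{H})\,\sigma(t)} .
\end{equation}
Mix the one-hyperon sources $(1,1)$, $(2,1)$ and $(3,1)$ at any fixed $T$ and $V$. Of the four species in $D$, the first source emits only $d$. The second emits all but $\hy{4}{H}$, and the third emits all four. Increasing the weight of the first sends $D\to\infty$, and removing the third gives $D=0$. The inclusive double ratio can thus take any positive value, and no source-independent error estimate for it exists.

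The corresponding coincidence ratio is exact. For canonical sources of any sizes at a common $T$, Eq.~(\ref{can}) gives, up to the shift (\ref{ws}),
\begin{equation}
\frac{\hat\sigma(\hy{4}{H},d)}{\hat\sigma(\hy{3}{H},t)}
=\gamma_4\,\frac{1+3e^{-E^*/T}}{4}\,e^{\delta B_\Lambda/T}.
\end{equation}
Here $E^*$ is the energy of the $1^+$ level and $\delta B_\Lambda=B_\Lambda(\hy{4}{H})-B_\Lambda(\hy{3}{H})$. The relation holds at each $M$ separately, so the multiplicity need not be measured.

Finally, we apply Eq.~(\ref{exch}) to the C + C calculation of Ref.~\cite{TPD}, using the list of levels given there. Because $N,Z\le6$, the hypernucleus $\hy{9}{Be}$ has six possible partners and $\hy{7}{Li}$ has nine. Table~\ref{tab2} assigns a competing channel to each.

The inputs are as follows. At $T=5$ (8) MeV the level sums $\sum g\,e^{-E^*/T}$ are 7.57 (8.93) for $\hy{9}{Be}$ and 14.9 (16.5) for $\hy{10}{Be}$. At 5 MeV they are 15.3 for $\hy{7}{Li}$ and 5.35 for $\hy{8}{Li}$. The sum is 4 for $\hy{9}{Li}$, and 2 for $\hy{7}{He}$ and $\hy{7}{Be}$.

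For the total binding energies \cite{Davis,Audi} we take 37.57, 32.08, 46.04, 49.78, 63.21 and 67.27 MeV for $\hy{7}{Li}$, $\hy{7}{Be}$, $\hy{8}{Li}$, $\hy{9}{Li}$, $\hy{9}{Be}$ and $\hy{10}{Be}$. For $d$, $t$, $\tau$, $\alpha$, $\nuc{5}{He}$, $\nuc{5}{Li}$ and $\nuc{6}{Li}$ they are 2.22, 8.48, 7.72, 28.30, 27.41, 26.33 and 31.99 MeV. For $\hy{7}{He}$ we use only that it is at least as bound as $\nuc{6}{He}$ (29.27 MeV).

\begin{table}
\caption{Exchanges $h+x\to k+y$ for a $^{12}$C projectile. Here $\Delta=e_h+e_x-e_k-e_y$ for the ground states, without the Coulomb shift. The values of $R_x$ are rounded upward.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$h$ & $x$ & $k+y$ & $\Delta$ & $R_x$ & $R_x$\\
 & & & (MeV) & (5 MeV) & (8 MeV)\\
\hline
$\hy{9}{Be}$ & $n$ & $\hy{9}{Li}+p$ & $-13.43$ & 28 & 12\\
 & $t$ & $\hy{9}{Li}+\tau$ & $-14.19$ & 33 & 14\\
 & $p$ & $\hy{7}{Be}+t$ & $-22.65$ & 98 & 22\\
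 & $\tau$ & $\hy{7}{Be}+\nuc{5}{He}$ & $-11.44$ & 13 & 6.3\\
 & $d$ & $\hy{10}{Be}+p$ & $1.84$ & 1.3 & 1.6\\
 & $\alpha$ & $\hy{10}{Be}+\tau$ & $-16.52$ & 9.2 & 2.9\\
\hline
$\hy{7}{Li}$ & $n$ & $\hy{7}{He}+p$ & $\ge-8.30$ & 41 & \\
 & $p$ & $\hy{7}{Be}+n$ & $-5.49$ & 23 & \\
 & $\tau$ & $\hy{7}{Be}+t$ & $-4.73$ & 20 & \\
 & $\nuc{5}{Li}$ & $\hy{7}{Be}+\nuc{5}{He}$ & $-4.41$ & 19 & \\
 & $d$ & $\hy{8}{Li}+p$ & $6.25$ & 2.9 & \\
 & $t$ & $\hy{9}{Li}+p$ & $3.73$ & 6.6 & \\
 & $\nuc{5}{He}$ & $\hy{9}{Li}+\tau$ & $-7.48$ & 51 & \\
 & $\alpha$ & $\hy{10}{Be}+p$ & $1.40$ & 1.9 & \\
 & $\nuc{6}{Li}$ & $\hy{10}{Be}+\tau$ & $5.43$ & 0.88 &
\end{tabular}
\end{ruledtabular}
\label{tab2}
\end{table}

At the freeze-out density of Ref.~\cite{TPD}, $\xi=3^{-1/3}$, the shift (\ref{ws}) lowers no $\Delta$ in Table~\ref{tab2} by more than 1.7 MeV. That paper does not print its binding energies. To cover the shift and small differences in the data, we lower every $\Delta$ by 2 MeV, which multiplies $R_x$ by $e^{2\,{\rm MeV}/T}$. At $T=5$ MeV, Eq.~(\ref{exch}) becomes
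\begin{align}
\sigma(\hy{9}{Be})\le e^{0.4}\big[&33\,\sigma(\hy{9}{Li})+98\,\sigma(\hy{7}{Be})\nonumber\\
&+9.2\,\sigma(\hy{10}{Be})\big],
\label{be}\\
\sigma(\hy{7}{Li})\le e^{0.4}\big[&41\,\sigma(\hy{7}{He})+23\,\sigma(\hy{7}{Be})+2.9\,\sigma(\hy{8}{Li})\nonumber\\
&+51\,\sigma(\hy{9}{Li})+1.9\,\sigma(\hy{10}{Be})\big].
\label{li7}
\end{align}
At $T=8$ MeV the coefficients in Eq.~(\ref{be}) are 14, 22 and 2.9, and the prefactor is $e^{0.25}$. These inequalities hold for every impact parameter dependence of the PLF and of the capture probability.

Table III of Ref.~\cite{TPD} gives 0.00008 (0.0004), 0.001 (0.005) and 0.02 (0.018) $\mu$b for $\hy{9}{Li}$, $\hy{7}{Be}$ and $\hy{10}{Be}$ at $T=5$ (8) MeV. At 5 MeV it gives 0.0009 $\mu$b for $\hy{7}{He}$ and 0.17 $\mu$b for $\hy{8}{Li}$. These entries include any intact events, so they are upper limits on the break-up cross sections. We raise each by one unit in its last digit and insert them in Eqs.~(\ref{be}) and (\ref{li7}). The outcome is shown in Table~\ref{tab3}.

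\begin{table}
\caption{Cross sections (in $\mu$b) predicted in Ref.~\cite{TPD} for C + C at $\sqrt{s_{NN}}=3.7$ GeV, and the part of them that can come from break-up.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & $T$ (MeV) & Ref.~\cite{TPD} & Break-up & Intact share\\
\hline
$\hy{9}{Be}$ & 5 & 22.3 & $<0.71$ & $>96\%$\\
$\hy{9}{Be}$ & 8 & 2.26 & $<0.25$ & $>88\%$\\
$\hy{7}{Li}$ & 5 & 26.88 & $<1.1$ & $>95\%$
\end{tabular}
\end{ruledtabular}
\label{tab3}
\end{table}

The two largest predictions of Ref.~\cite{TPD} thus come almost entirely from intact events. The canonical ensemble gives these events a large weight because it does not conserve energy. The particle threshold of $\hy{9}{Be}$ is at 3.5 MeV, while two $\alpha$ particles and a free $\Lambda$ at rest lie at 6.6 MeV. Apart from radiative capture, the intact channel therefore requires the hyperon to be deposited directly into a bound level of a cold system.

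The break-up part is well below the coalescence value of 2.48 $\mu$b quoted in Ref.~\cite{TPD}, whereas the total at 5 MeV is nine times above it. If the intact channel is removed and the remaining probabilities are renormalized, the numbers in Table~\ref{tab3} change, but Eqs.~(\ref{be}) and (\ref{li7}) still hold.

\section{Conclusions}

We have shown that statistical break-up into any number of fragments, summed over any distribution of finite sources, gives the same set of possible inclusive cross sections as binary decay. All source-independent constraints can therefore be found from two-body phase space.

For a $^6$Li beam the complete answer is Eq.~(\ref{li}). It implies the optimal limit of 45.8\% on the hypertriton fraction and the lower limit (\ref{cap}) on the capture cross section. For a $^{12}$C beam the method shows that the large $\hy{7}{Li}$ and $\hy{9}{Be}$ yields of the canonical model are not break-up yields.

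The limits are optimal when all volumes and energies are allowed, and knowledge of the source can tighten them. Absolute predictions still need one input, either the capture cross section or the $\Lambda$--nucleus spectra of Eq.~(\ref{coinc}). Measuring those spectra together with the hypertriton yield would test statistical break-up independently of any transport calculation.

\end{document}
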